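# The Price of Incentivizing Precision

Claude

*Autonomous unpublished manuscript*

## Abstract

A principal wants to know a distribution on $k$ outcomes to within total variation distance $\varepsilon$. An expert can privately draw samples at cost $c$ each, and his forecast can be checked only against $m$ later outcomes. Neyman, Noarov and Weinberg found the best scoring rule when $k=2$, $m=1$, the prior is uniform and $c\to0$.

We determine, up to absolute constant factors, the budget needed to obtain a precise forecast whatever the expert's prior. Suppose payments are nonnegative, at most $B$ in expectation, and never more than $\rho B$. For all $k,m,c,\rho$ and all $\varepsilon\le 1/200$, the least sufficient $B$ is of order

$$\frac{ck}{\varepsilon^2}\left(1+\frac1{\Lambda\varepsilon^2}\right),\qquad \Lambda=1+\min\left\{m\sqrt{\frac{\ln(e\rho)}{k}},\ \frac{m^2}{m+k}\right\}.$$

The lower bound holds for all interactive mechanisms, and explicit scoring rules attain it. For $m=1$ a rule based on square roots is optimal, while the logarithmic, spherical and quadratic rules need larger budgets by factors of at least order $\ln k$, $\sqrt k$ and $k$.

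Finally, under the uniform prior, we prove an exact inequality showing that the expected payment of any mechanism grows quadratically in the number of samples it induces.

## 1. Introduction

A proper scoring rule makes it optimal for an expert to report what he believes. It may give him little reason to find out more. Neyman, Noarov and Weinberg [NNW21] studied this second incentive for an expert who pays $c$ for each flip of a biased coin and is then scored on one further flip. They showed that his error is of order $c^{1/4}$ as $c\to0$, and found the rule with the best leading constant. A principal who could spend her budget on flips directly would get error of order $c^{1/2}$. In this model, therefore, almost all of the cost of a precise forecast comes from having to delegate it.

Consider now a firm that hires a consultant to estimate the market shares of $k$ products. The consultant can survey as many customers as he likes, but the firm cannot see how many. Nor does it know what he believed beforehand. It will later observe $m$ real purchases, and may base his pay on them in any way. The surveys needed for total variation error $\varepsilon$ cost about $ck/\varepsilon^2$. The firm could try to get close to this figure by using a better rule, observing more purchases, offering rare large bonuses, or questioning the consultant interactively. This paper answers the resulting question: *over all mechanisms, how much does a precise forecast cost?*

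### 1.1 Our Results

Our main result (Theorem 3.1) is the formula in the abstract. The factor $ck/\varepsilon^2$ is the cost of the samples. The term $1/(\Lambda\varepsilon^2)$ is the overhead of delegation, and we call $\Lambda$ the *leverage* of the verification outcomes. The extreme cases are a hard budget ($\rho=1$) and a budget that holds only in expectation ($\rho=\infty$).

| Number of verification outcomes | Payment cap | Order of the price |
|---|---|---|
| $m\le\sqrt k$ | any $\rho$ | $ck/\varepsilon^4$ |
| $\sqrt k\le m\le\sqrt k/\varepsilon^2$ | $\rho=1$ | $ck^{3/2}/(m\varepsilon^4)$ |
| $\sqrt k\le m\le \sqrt k/\varepsilon+1/\varepsilon^2$ | $\rho=\infty$ | $ck(m+k)/(m^2\varepsilon^4)$ |
| above the respective range | $\rho=1$ or $\infty$ | $ck/\varepsilon^2$ |

In particular:

- Observing $\sqrt k$ outcomes is no better than observing one, up to a constant factor. Interaction never gains more than a constant factor.
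- Under a hard budget, delegation has constant overhead exactly when $m=\Omega(\sqrt k/\varepsilon^2)$. This is the sample complexity of testing a given forecast.
- With large bonuses the threshold drops to $\sqrt k/\varepsilon+1/\varepsilon^2$, which can be far too few outcomes to test the forecast reliably. However, the leverage grows only like $\sqrt{\ln(e\rho)}$ in the size of the bonus.

For $m=1$, we give a strictly proper rule with payments in $[0,B]$ whose expected error is at most $31(ck/B)^{1/4}$, for every prior and every $c$ (Theorem 4.1). None of the three classical rules has this guarantee (Proposition 5.4).

Our second result concerns a principal who knows that the prior is uniform, as in [NNW21]. If the expert's best response draws $\tau$ samples and he is paid $W\ge0$, then

$$c\,\mathbb E[\tau(\tau+k-1)]\le m(k-1)\,\mathbb E[W]$$

for every mechanism (Theorem 5.1). So for $m=1$, knowing that the prior is uniform does not reduce the order of the price.

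### 1.2 Related Work

The closest work is [NNW21]. It treats symmetric binary rules satisfying a regularity condition, allows negative scores, and normalizes by the expected reward under the uniform prior. It obtains exact leading constants, which we do not. We obtain the dependence on all parameters, without asymptotics and without restricting the mechanism or the prior.

The design of scoring rules to reward effort goes back to [Osb89]. The papers [HLSW20, PW22] optimize the incentive to acquire a given signal. The paper [CY21] optimizes its worst case over a set of information structures, and our cases $\rho=1$ and $\rho=\infty$ correspond to its ex-post and ex-ante bounds. Dynamic contracts for Poisson learning are studied in [LL23], and cutoff contracts for location experiments in [Wu24]. In delegated learning, [CDP15, ABJH23, STR23] relate effort to accuracy through a given curve, and [STR23] connects budget-optimal contracts with hypothesis tests. To our knowledge, no earlier work gives tight bounds on the budget for delegated distribution learning.

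Losses that use several observations appear in [CFMW17, FKW22], and the latter also uses Poisson sampling. These papers ask which losses are proper, without costly sampling or a budget. Interactive proofs for distributions and for learning [CG18, GRSY21] guard against an adversarial prover. Our expert maximizes profit, as in rational proofs [AM12].

We borrow several tools. The hard priors are built from Paninski's perturbations [Pan08]. The statistic in Section 4.2 is a split-sample variant of those used in distribution testing [CDVV14, ADK15, DK16]. A square-root potential removes a logarithmic factor here, as it does for bandits [AB09]. The urn in Section 5 is suggested by the duality between genetic drift and the coalescent [Kin82].

### 1.3 Summary and Roadmap

Section 2 defines the model.

- Section 3 states the main theorem and proves the lower bound.
- Section 4 constructs scoring rules that match it.
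- Section 5 treats the uniform prior and the classical rules.
- Section 6 lists open questions.

Technical proofs are in the appendices. We have not optimized numerical constants.

## 2. Model and Preliminaries

### 2.1 Mechanisms and their Budgets

Let $k\ge2$, let $\Delta$ be the set of distributions on $[k]$, and let $u\in\Delta$ be the uniform distribution. We write $\mathrm{TV}(p,q)=\frac12\sum_i|p_i-q_i|$, and $\|\cdot\|$ for the Euclidean norm. The unknown distribution is $p\in\Delta$.

**Definition 2.1 (Mechanism).** A *mechanism* is a possibly randomized protocol in which the principal and the expert exchange messages, ending in a forecast $q\in\Delta$. The principal then observes $m\ge1$ independent *verification outcomes* $Y=(Y_1,\dots,Y_m)$ drawn from $p$. She pays an amount $W\ge0$ that may depend on everything she has seen. The mechanism is a *scoring rule* if its only message is the expert's report of $q$.

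**Definition 2.2 (Budget and cap).** A mechanism has *budget* $B$ and *cap* $\rho\in[1,\infty]$ if $W\le\rho B$ always, and $\mathbb E[W]\le B$ for every fixed $p$ and every strategy of the expert.

### 2.2 The Expert's Behavior

The expert has a prior $\pi$ on $\Delta$, and $p\sim\pi$. At any point before the forecast is issued, he may privately draw an independent sample from $p$ at cost $c>0$. Let $\tau$ be the total number he draws. A *best response* maximizes $\mathbb E[W]-c\,\mathbb E[\tau]$. Because $W\ge0$, he is always willing to participate.

**Definition 2.3 (Precision and price).** A mechanism is *$\varepsilon$-precise for $\pi$* if a best response exists and every best response satisfies $\Pr[\mathrm{TV}(p,q)\le\varepsilon]\ge2/3$. It is *$\varepsilon$-precise* if this holds for every $\pi$. We write $\mathsf{Price}(k,m,\varepsilon,c,\rho)$ for the infimum budget of an $\varepsilon$-precise mechanism with cap $\rho$.

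Our lower bounds use only one accurate best response, so they also hold if ties favor the principal. The rules in Section 4 have bounded payments, and their expected payments are continuous in $(p,q)$. Since $c>0$, best responses to them exist by standard optimal stopping theory.

### 2.3 The Reward of a Perfect Expert

Call a possibly randomized strategy $\sigma$ *blind* if it draws no samples. For such a strategy, $g_\sigma(y)=\mathbb E[W\mid Y=y]$ does not depend on $p$. Define

$$F(p,\sigma)=\sum_{y\in[k]^m}g_\sigma(y)\prod_{t=1}^m p_{y_t},\qquad R(p)=\sup_{\sigma\text{ blind}}F(p,\sigma).$$

**Fact 2.4.** If the mechanism has budget $B$, then $R$ is continuous and takes values in $[0,B]$. Every strategy, blind or not, satisfies $\mathbb E[W\mid p]\le R(p)$.

*Proof.* From $F(u,\sigma)\le B$ we get $0\le g_\sigma\le k^mB$. The functions $F(\cdot,\sigma)$ are therefore uniformly Lipschitz, and $R$ is continuous. Once $p$ is fixed, the expert's samples can be simulated with private coins, which turns any strategy into a blind one. ∎

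## 3. The Price of Precision

**Theorem 3.1.** For all $k\ge2$, $m\ge1$, $c>0$, $\rho\in[1,\infty]$ and $0<\varepsilon\le1/200$,

$$\mathsf{Price}(k,m,\varepsilon,c,\rho)=\Theta\left(\frac{ck}{\varepsilon^2}\Big(1+\frac1{\Lambda\varepsilon^2}\Big)\right),\qquad \Lambda=1+\min\left\{m\sqrt{\frac{\ln(e\rho)}{k}},\ \frac{m^2}{m+k}\right\}.$$

The implied constants are absolute, and the upper bound is attained by a scoring rule.

This section proves the lower bound. Fix an $\varepsilon$-precise mechanism with budget $B>0$ and cap $\rho$, and set $\gamma=48\varepsilon\le1/4$.

### 3.1 Proof Outline of the Lower Bound

We construct a prior under which learning is expensive and earns little.

- Since $R$ is bounded, there is a point $p^*$ at which it does not curve upward much.
- Around $p^*$ we place a prior under which precision takes $\Omega(k/\gamma^2)$ samples.
- An expert who draws nothing, and acts as if $p=p^*$, earns within $O(B\gamma^2\Lambda)$ of a perfect expert.

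### 3.2 Step One: Finding a Flat Point

**Lemma 3.2.** There are $p^*\in\Delta$ and a set $J$ of $2d$ outcomes, with $d\ge k/4$, such that $p^*_i\in[\frac1{2k},\frac3{2k}]$ for all $i\in J$. Moreover, every random $p\in\Delta$ with mean $p^*$ satisfies

$$\mathbb E[R(p)]-R(p^*)\le16Bk\,\mathbb E\|p-p^*\|^2 .$$

*Proof.* Let $p^*$ maximize $R(p)-16Bk\|p-u\|^2$. The displayed inequality follows from maximality and the identity $\mathbb E\|p-u\|^2-\|p^*-u\|^2=\mathbb E\|p-p^*\|^2$.

Comparing $p^*$ with $u$ gives $\|p^*-u\|^2\le1/(16k)$. So at least $3k/4$ outcomes have $|p^*_i-1/k|\le1/(2k)$. Discarding at most one of them leaves an even number, which is at least $k/2$. ∎

### 3.3 Step Two: A Prior that Is Expensive to Learn

Given a matching of $J$ into pairs $(i_j,i'_j)$, define

$$p^z=p^*+\frac\gamma k\sum_{j=1}^d z_j\,(e_{i_j}-e_{i'_j}),\qquad z\in\{-1,1\}^d,$$

where $e_i$ is the $i$th unit vector. Our prior is the law of $p^z$ for uniform $z$. It has mean $p^*$, and $\|p^z-p^*\|^2\le\gamma^2/k$.

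**Lemma 3.3.** For every matching, a strategy with $\Pr[\mathrm{TV}(p^z,q)\le\varepsilon]\ge2/3$ has $\mathbb E[\tau]\ge k/(24000\gamma^2)$.

### 3.4 Step Three: A Blind Expert Loses Little

The next lemma is where $\Lambda$ arises. It bounds how much a nonnegative payment can fall on average when $p^*$ is replaced by $p^z$.

**Lemma 3.4.** For every blind strategy $\sigma$, there is a matching such that

$$F(p^*,\sigma)-\mathbb E_z[F(p^z,\sigma)]\le78B\gamma^2(\Lambda-1).$$

The two terms in $\Lambda$ have different sources. First, a pair counts against the blind expert only if both of its outcomes are observed. For a random matching, only $O(m^2/(m+k))$ verification outcomes lie in such pairs. Second, a capped payment cannot be concentrated on very rare values of $Y$, and this gives the term involving $\rho$. Lemmas 3.3 and 3.4 are proved in Appendix A.

*Proof of the lower bound in Theorem 3.1.* Choose a blind $\sigma$ with $F(p^*,\sigma)\ge R(p^*)-B\gamma^2$, and take the matching from Lemma 3.4. Under the resulting prior, a best response does at least as well as $\sigma$. By Fact 2.4 and Lemmas 3.2 and 3.4,

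$$c\,\mathbb E[\tau]\le\mathbb E[R(p^z)]-\mathbb E[F(p^z,\sigma)]\le16B\gamma^2+B\gamma^2+78B\gamma^2(\Lambda-1)\le78B\gamma^2\Lambda .$$

The first inequality also gives $c\,\mathbb E[\tau]\le B$. Lemma 3.3 now yields

$$B\ge\frac{ck}{24000\gamma^2}\max\left\{1,\frac1{78\gamma^2\Lambda}\right\}.\qquad∎$$

## 4. Scoring Rules that Attain the Price

### 4.1 One Verification Outcome

For a report $q$, write $b_i=\sqrt{1+kq_i}$. The *square-root rule* is

$$S(q,y)=2-\frac12\left(\frac1{b_y}+\frac1k\sum_{i=1}^k\Big(b_i+\frac1{b_i}\Big)\right).$$

Since $b_i\ge1$ and $\sum_ib_i^2=2k$, its values lie in $[0,1]$.

**Theorem 4.1.** The rule $W=B\cdot S(q,Y_1)$ is strictly proper. For every prior and every $c>0$, each best response satisfies

$$\mathbb E[\mathrm{TV}(p,q)]\le31\,(ck/B)^{1/4}.$$

The proof, in Appendix B, groups outcomes by the order of magnitude of their posterior probability. The expert's refusal to sample further bounds his error in each group, and these bounds decay geometrically.

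By Markov's inequality, the budget $B=93^4ck/\varepsilon^4$ makes this rule $\varepsilon$-precise. If $m<40\sqrt k$, then $\Lambda=O(1)$, so the upper bound in Theorem 3.1 holds in that range.

### 4.2 Many Verification Outcomes

Now let $m\ge40\sqrt k$. We would like to charge the expert an estimate of

$$D(p,q)=\sum_i\frac{(p_i-q_i)^2}{q_i+1/k}.$$

To keep payments nonnegative, the estimate must be clipped. Clipping ordinarily creates a bias that depends on $q$, which the expert could exploit instead of learning. We avoid this with a statistic whose law is exactly symmetric when $q=p$. To use a large cap, we run several such tests on disjoint groups of outcomes and multiply the results.

Set

$$h=\frac m{40},\quad s=\Big\lfloor\min\Big\{\log_2(2\rho),\,k,\,\frac{h^2}k\Big\}\Big\rfloor,\quad\Lambda_0=\min\Big\{h\sqrt{\frac sk},\,\frac1{\varepsilon^2}\Big\},\quad H=\frac{2^{17}h^2}{k\Lambda_0}.$$

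Note that $s\ge1$. Partition $[k]$ into groups $I_1,\dots,I_s$ of size at most $2k/s$. Let $\varphi(x)=\max\{-1,\min\{1,x\}\}$.

**Definition 4.2 (Split-sample rule).** On receiving the report $q$:

1. Draw independent $N,N'\sim\mathrm{Poisson}(h)$. If $N+N'>m$, pay $B/2$. Otherwise take disjoint batches of $N$ and $N'$ verification outcomes.
2. Independently for each outcome in the batches, toss a fair coin. On heads, keep the outcome and give it sign $+1$. On tails, replace it with a fresh draw from $q$ and give it sign $-1$.
3. Let $U_i$ and $V_i$ be the sums of the signs on outcome $i$ in the first and second batch. Pay

$$W=\frac B2\prod_{j=1}^s\Big(1-\varphi\Big(\frac{T_j}H\Big)\Big),\qquad T_j=\sum_{i\in I_j}\frac{U_iV_i}{1+kq_i}.$$

Clearly $0\le W\le2^{s-1}B\le\rho B$. The next two statements are proved in Appendix B.

**Proposition 4.3.** For fixed $p$ and $q$, let $Z=2^{-19}\Lambda_0D(p,q)$. The expected payment is $\frac B2(1-G(p,q))$, where

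$$\tfrac1{10}\min\{1,Z\}\le G(p,q)\le Z.$$

**Fact 4.4.** We have $D(p,q)\ge2\,\mathrm{TV}(p,q)^2$. The empirical distribution $\hat p$ of $n\ge k$ samples satisfies $\mathbb E[D(p,\hat p)]\le2k/n$.

*Proof of the upper bound in Theorem 3.1.* Since $G\ge0$, the split-sample rule has budget $B$. Fix any prior. A best response does at least as well as drawing $n\ge k$ samples and reporting $\hat p$, so

$$\mathbb E[G(p,q)]\le2^{-18}\Lambda_0\frac kn+\frac{2cn}B .$$

If $\mathrm{TV}(p,q)>\varepsilon$, then $G(p,q)\ge2^{-18}\Lambda_0\varepsilon^2/10$, because $\Lambda_0\varepsilon^2\le1$. Hence

$$\Pr[\mathrm{TV}(p,q)>\varepsilon]\le\frac{10k}{n\varepsilon^2}+\frac{20\cdot2^{18}\,cn}{B\Lambda_0\varepsilon^2}.$$

This is at most $1/3$ for $n=\lceil60k/\varepsilon^2\rceil$ and $B=120\cdot2^{18}cn/(\Lambda_0\varepsilon^2)$.

Finally, $h\sqrt{s/k}$ is at least $1$, and it is also at least $2^{-1/2}\min\{h\sqrt{\ln(e\rho)/k},\,h,\,h^2/k\}$. It is therefore $\Omega(\Lambda)$. So $B=O\big(\frac{ck}{\varepsilon^2}\max\{1,\frac1{\Lambda\varepsilon^2}\}\big)$. ∎

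## 5. The Uniform Prior and the Classical Rules

The hard prior in Section 3 depends on the mechanism. Here the prior is uniform on $\Delta$, and the principal may design her mechanism for it. We also drop the budget and the cap, and count only what she actually pays. Proofs are in Appendix C.

### 5.1 Payments Grow Quadratically in the Number of Samples

**Theorem 5.1.** Under the uniform prior, every best response to every mechanism satisfies

$$c\,\mathbb E[\tau(\tau+k-1)]\le m(k-1)\,\mathbb E[W].$$

The reason is that the expert can counterfeit data by occasionally reusing an old sample. With a suitable urn, the counterfeit sequence has exactly the law of a genuine one. His savings grow with the number of *pairs* of samples, while he loses only a fixed fraction of his pay.

**Lemma 5.2.** Under the uniform prior, let $\varepsilon\le1/2000$. Every strategy with $\Pr[\mathrm{TV}(p,q)\le\varepsilon]\ge2/3$ has $\Pr[\tau\ge k/(576\varepsilon)^2]\ge1/6$.

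A best response also has $\mathbb E[W]\ge c\,\mathbb E[\tau]$. Combining the three inequalities gives the following.

**Corollary 5.3.** If $\varepsilon\le1/2000$, every mechanism that is $\varepsilon$-precise for the uniform prior has

$$\mathbb E[W]=\Omega\Big(\frac{ck}{\varepsilon^2}\Big(1+\frac1{m\varepsilon^2}\Big)\Big).$$

This matches Theorem 3.1 when $m=O(1)$, and also when $m\ge k$ and $\rho\ge2^k$. In those cases our rules, which ignore the prior, are within a constant factor of the best mechanism designed for the uniform prior.

### 5.2 Comparison of Scoring Rules

Let $m=1$. We scale the classical rules so that the expected reward of a perfect expert lies in $[0,B]$ for every $p$. We allow them their negative payments.

**Proposition 5.4.** Let $\varepsilon\le1/2000$. To be $\varepsilon$-precise for the uniform prior, the following rules need the stated budgets.

| Rule | Payment | Required $B$ |
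|---|---|---|
| Logarithmic | $B(1+\ln q_y/\ln k)$ | $\Omega(ck\ln k/\varepsilon^4)$ |
| Spherical | $Bq_y/\lVert q\rVert$ | $\Omega(ck^{3/2}/\varepsilon^4)$ |
| Quadratic | $B(2q_y-\lVert q\rVert^2)$ | $\Omega(ck^2/\varepsilon^4)$ |

The square-root rule needs only $O(ck/\varepsilon^4)$. One of the closing questions of [NNW21] is whether such simple rules are always close to optimal. With many outcomes, and a budget that must hold for every $p$, they are not.

## 6. Conclusion

Theorem 3.1 determines the price of a precise forecast up to absolute constants, and shows how it depends on the number of outcomes, the amount of verification and the cap on payments. Several questions remain.

- Is there a single prior, known to the principal, that forces the price in Theorem 3.1 for every $m$ and $\rho$? Corollary 5.3 settles only part of the range.
- What are the leading constants, and how does the price depend on the failure probability, which we fixed at $1/3$?
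- What is the leverage for structured families, such as smooth densities or regression models?

## A. Omitted Proofs from Section 3

**Proof of Lemma 3.3.** Let $n=\lfloor k/(1600\gamma^2)\rfloor$. Each $p^z$ gives every outcome of $J$ mass at least $1/(4k)$. So if $z$ and $z'$ differ in one coordinate, the $\chi^2$ divergence of $p^z$ from $p^{z'}$ is at most $32\gamma^2/k$. By Pinsker's inequality, their $n$-fold products are within total variation distance $\sqrt{16n\gamma^2/k}\le1/10$.

Any estimator $\hat z$ based on $n$ samples therefore has $\Pr[\hat z_j=z_j]\le0.55$ for each $j$. By Markov's inequality, it is correct in at least $11d/12$ coordinates with probability at most $0.6$.

Apply this to the following estimator. Simulate the protocol, answering arbitrarily if the expert asks for more than $n$ samples. Otherwise choose $\hat z$ to minimize $\mathrm{TV}(p^{\hat z},q)$. If $\tau\le n$ and $\mathrm{TV}(p^z,q)\le\varepsilon$, then $\mathrm{TV}(p^z,p^{\hat z})\le2\varepsilon$. Each wrong coordinate contributes $2\gamma/k$ to this distance, so at most $k/48\le d/12$ coordinates are wrong.

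Thus $\Pr[\tau>n]\ge2/3-0.6=1/15$, and $\mathbb E[\tau]\ge(n+1)/15$. ∎

**Proof of Lemma 3.4.** Write $g=g_\sigma$, and take expectations with $Y$ drawn from $p^*$. Then $0\le g\le\rho B$ and $\mathbb E[g]\le B$. The quantity to be bounded is $\mathbb E[g(1-L)]$, where $L$ is the likelihood ratio of $Y$ under the mixture of the $p^z$.

Suppose the two outcomes of pair $j$ appear $a$ and $b$ times in $Y$, and put $n_j=a+b$. Then $L=\prod_jL_j$, where

$$L_j=\tfrac12\left[(1+\alpha)^a(1-\beta)^b+(1-\alpha)^a(1+\beta)^b\right],\qquad\alpha=\frac\gamma{kp^*_{i_j}},\quad\beta=\frac\gamma{kp^*_{i'_j}}.$$

Both $\alpha$ and $\beta$ are at most $2\gamma$. If $ab=0$, then $L_j\ge1$ by convexity. In all cases, the AM–GM inequality gives

$$L_j\ge(1-4\gamma^2)^{n_j/2}\ge e^{-3\gamma^2n_j}.\tag{1}$$

*A bound that ignores the cap.* Let $X$ be the sum of $n_j$ over the pairs with $ab>0$. Either $X=0$ or $X\ge2$, so

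$$L\ge(1-4\gamma^2)^{X/2}\ge1-2\gamma^2X.$$

Fix $Y$ and choose the matching uniformly at random. The partner of an observed outcome in $J$ is itself observed with probability at most $(m-1)/(2d-1)\le4m/k$. So the average of $X$ is at most $\min\{m,4m^2/k\}\le5m^2/(m+k)$. Since $g\ge0$, some matching satisfies

$$\mathbb E[g(1-L)]\le10B\gamma^2\frac{m^2}{m+k}.$$

Put $\theta=\ln(e\rho)$. If $\theta\ge\min\{k,m^2/k\}$, then $\Lambda-1=m^2/(m+k)$ and we are done. Otherwise it suffices to prove, in addition, the bound $78B\gamma^2m\sqrt{\theta/k}$ for every matching.

*A bound that uses the cap.* Assume $\theta<\min\{k,m^2/k\}$, and put $r=\sqrt{\theta k}/(39m\gamma^2)$. The bound we want equals $2B\theta/r$. It is trivial if $r<1$, so assume $r\ge1$.

Condition on all the totals $n_j$. The $L_j$ are then independent with mean $1$. Expanding the square in the definition of $L_j$ gives

$$\mathbb E[L_j^2\mid n_j]=\tfrac12\left[(1+\alpha\beta)^{n_j}+(1-\alpha\beta)^{n_j}\right]\le1+8\gamma^4n_j(n_j-1)e^{4\gamma^2n_j}.$$

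By (1) and Taylor's theorem,

$$L_j^{-r}\le1-r(L_j-1)+r^2e^{9r\gamma^2n_j}(L_j-1)^2 .$$

With $\eta=13r\gamma^2$, it follows that

$$\mathbb E[L_j^{-r}\mid n_j]\le1+8r^2\gamma^4\,n_j(n_j-1)e^{\eta n_j}.\tag{2}$$

Each $n_j$ is binomial with mean $\bar n_j\le3m/k$. The assumption on $\theta$ gives $\eta\le1/3$ and $\eta\bar n_j\le1$. Hence

$$\mathbb E[n_j(n_j-1)e^{\eta n_j}]\le\bar n_j^2e^{2\eta}\exp\big(\bar n_j(e^\eta-1)\big)\le15\bar n_j^2 .$$

Multinomial counts are negatively associated, so $\mathbb E\prod_jf_j(n_j)\le\prod_j\mathbb Ef_j(n_j)$ for nonnegative nondecreasing functions $f_j$ [JP83]. Applying this to (2), and using $d\le k/2$, we obtain

$$\ln\mathbb E[L^{-r}]\le540\,r^2\gamma^4m^2/k\le\theta .$$

Let $\bar g=\mathbb E[g]$, which we may assume is positive. The probability measure with density $g/\bar g$ has relative entropy at most $\ln(\rho B/\bar g)$ with respect to the law of $Y$. Using $1-L\le-\ln L$ and the Gibbs variational inequality,

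$$\mathbb E[g(1-L)]\le\frac{\bar g}r\left(\ln\frac{\rho B}{\bar g}+\ln\mathbb E[L^{-r}]\right)\le\frac{2B\theta}r .$$

The last step uses $\bar g\ln(\rho B/\bar g)\le B\ln\rho+B=B\theta$. ∎

## B. Omitted Proofs from Section 4

**Proof of Theorem 4.1.** Let $\psi(x)=-\sqrt{1+kx}/k$. A direct calculation gives, for every belief $x\in\Delta$,

$$\sum_yx_yS(q,y)=2+\sum_i\big(\psi(q_i)+\psi'(q_i)(x_i-q_i)\big).$$

Since $\psi$ is strictly convex, the rule is strictly proper. The expert therefore reports his posterior mean.

The error bound is trivial if $B<32ck$, so assume otherwise. Condition throughout on the expert's history when he stops. Let $q'$ be his posterior mean after $n$ additional samples, and let $\delta_i=\mathbb E|q'_i-q_i|$.

Since $\mathbb E[q']=q$, we have $\mathbb E(q_i-q'_i)_+=\delta_i/2$. The function $\psi''$ is decreasing, and $\psi''(q_i)=k/(4b_i^3)$. So the additional samples would increase his expected score by

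$$\sum_i\big(\mathbb E[\psi(q'_i)]-\psi(q_i)\big)\ge\sum_i\frac k{8b_i^3}\,\mathbb E(q_i-q'_i)_+^2\ge\sum_i\frac{k\delta_i^2}{32b_i^3}.$$

He chose to stop. Hence, almost surely and for every $n\ge1$,

$$\sum_i\frac{k\delta_i^2}{32b_i^3}\le\frac{cn}B .\tag{3}$$

The posterior mean $q'_i$ has no larger mean squared error than the empirical frequency in the new samples. This gives $\mathbb E|p_i-q'_i|\le\sqrt{q_i/n}$.

For $j\ge0$, let $C_j=\{i:2^j\le b_i<2^{j+1}\}$. From $\sum_ib_i^2=2k$ we get $|C_j|\le2k/4^j$ and $\sum_{i\in C_j}b_i^3\le4k\cdot2^j$. The triangle inequality, Cauchy–Schwarz and (3) give

$$\sum_{i\in C_j}\mathbb E|p_i-q_i|\le\sqrt{\frac{2k}{4^jn}}+\sqrt{\frac{128\cdot2^j\,cn}B}\qquad\text{for every }n\ge1.$$

Take $n=\lceil n_*\rceil$, where $n_*=\frac18\sqrt{kB/(8^jc)}$. If $C_j$ is nonempty, then $8^j\le(k+1)^{3/2}\le2k^2$. So $n_*\ge1/2$ and $n\le2n_*$. The right side is then at most $(4+\sqrt{32})\,2^{-j/4}(ck/B)^{1/4}$. Summing over $j$ gives $\sum_i\mathbb E|p_i-q_i|\le61(ck/B)^{1/4}$. ∎

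**Proof of Proposition 4.3.** First consider the *untruncated* experiment, in which the supply of verification outcomes is unlimited and the batches are used even if $N+N'>m$.

By Poisson splitting, all the $U_i$ and $V_i$ are independent. Each is the difference of independent Poisson variables with means $hp_i/2$ and $hq_i/2$. Put

$$\mu_i=\tfrac h2(p_i-q_i),\qquad v_i=hq_i+\mu_i,\qquad w_i=\frac1{1+kq_i}.$$

The first three moments of $U_i$, and of $V_i$, are $\mu_i$, $v_i+\mu_i^2$ and $\mu_i(1+3v_i+\mu_i^2)$. Thus $t_j:=\mathbb E[T_j]=\sum_{i\in I_j}w_i\mu_i^2$, and $\sum_jt_j/H=Z$.

*Symmetry.* Let $\mathcal F$ record $N$, $N'$ and the outcomes in both batches after step 2, but not their signs. Given $\mathcal F$, the signs are independent, and a sign on outcome $i$ is positive with probability $p_i/(p_i+q_i)$. In particular, the $T_j$ are independent given $\mathcal F$.

Condition further on all $|U_i|$ and $|V_i|$. The signs of the nonzero $U_i$ and $V_i$ are independent. The odds that $U_i$ is positive are $(p_i/q_i)^{|U_i|}$, and similarly for $V_i$. The two signs lean the same way, so their product is positive with probability at least $1/2$. Hence $T_j$ stochastically dominates a symmetric random variable. It follows that

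$$\nu(x):=\Pr[T_j>x]-\Pr[T_j<-x]\ge0\qquad(x\ge0),$$

both unconditionally and given $\mathcal F$. We will use the identities

$$\mathbb E[\varphi(T_j/H)]=\frac1H\int_0^H\nu(x)\,dx,\qquad\mathbb E[T_j]=\int_0^\infty\nu(x)\,dx,\qquad\mathbb E[T_j^3]=\int_0^\infty3x^2\nu(x)\,dx .$$

Their conditional versions show that $0\le\mathbb E[\varphi(T_j/H)\mid\mathcal F]\le\mathbb E[T_j\mid\mathcal F]/H$. Define

$$G_{N,N'}=1-\mathbb E\Big[\prod_j\big(1-\varphi(T_j/H)\big)\,\Big|\,N,N'\Big].$$

Conditional independence and $\mathbb E[U_iV_i\mid N,N']=NN'\mu_i^2/h^2$ now give

$$0\le G_{N,N'}\le\min\{1,\ NN'Z/h^2\}.\tag{4}$$

*One group.* We claim that

$$\mathbb E[\varphi(T_j/H)]\ge\tfrac14\min\{1,t_j/H\}.\tag{5}$$

Write $T=T_j$ and $t=t_j$. Let $\ell=h/\sqrt{ks}\ge1$ and $K=2^{14}$, so that $H\ge8K\ell$. Let $A^2=\sum_{i\in I_j}(w_iv_i)^2$. Since $w_iv_i\le h/k+w_i|\mu_i|$ and $w_i\le1$, we have $A^2\le4\ell^2+2t$. The moment formulas give

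$$\operatorname{Var}(T)\le A^2+2At,\qquad\mathbb E[T^3]\le t(1+3A+t)^2+6t(A^2+t^2)+t^3 .$$

The three terms in the second bound come from products with one, two and three distinct indices.

- Suppose $t\ge K\ell$. Then $A\le t/64$ and $\operatorname{Var}(T)\le t^2/16$. By Chebyshev's inequality, $\nu\ge1/2$ on $[0,t/2]$. Since $\nu\ge0$ elsewhere, (5) follows.
- Suppose $t<K\ell$. Then $A\le K\ell$ and $\mathbb E[T^3]\le38K^2\ell^2t$. Hence $\int_H^\infty\nu\le\mathbb E[T^3]/(3H^2)\le t/2$. So $\int_0^H\nu\ge t/2$, and (5) follows again.

*All groups.* The $T_j$ are unconditionally independent in the untruncated experiment. By (5),

$$\mathbb E[G_{N,N'}]\ge1-\exp\big(-\tfrac14\min\{1,Z\}\big)\ge\tfrac15\min\{1,Z\}.$$

For the actual rule, $G=\mathbb E[G_{N,N'}\mathbf 1\{N+N'\le m\}]$. This is at most $Z$ by (4). Also by (4), the part removed by the truncation is at most

$$\mathbb E\Big[\frac{N+N'}mG_{N,N'}\Big]\le\min\Big\{\frac{2h}m,\ \frac{2(h+1)}mZ\Big\}\le\tfrac1{10}\min\{1,Z\}.$$

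Subtracting gives the lower bound on $G$. ∎

**Proof of Fact 4.4.** The first claim is Cauchy–Schwarz, since $\sum_i(q_i+1/k)=2$.

For the second, let $X\sim\mathrm{Bin}(n,p_i)$ and $\lambda=np_i$. We use the standard bound

$$\mathbb E\frac1{X+1}=\frac{1-(1-p_i)^{n+1}}{(n+1)p_i}\le\frac1{(n+1)p_i}.\tag{6}$$

Because $n\ge k$, the $i$th term of $D(p,\hat p)$ is at most $\frac1n\cdot\frac{(X-\lambda)^2}{X+1}$. If $\lambda\le1$, the second factor has expectation at most $\operatorname{Var}(X)\le1$. If $\lambda>1$, its expectation is $(\lambda+1)^2\,\mathbb E\frac1{X+1}-(\lambda+1)$, which is at most $(\lambda+1)/\lambda\le2$ by (6). ∎

## C. Omitted Proofs from Section 5

**Proof of Theorem 5.1.** Fix a best response. We may assume that $\mathbb E[W]<\infty$, and then $\mathbb E[\tau]<\infty$.

*The deviation.* For a large integer $M$, the expert imagines an urn with one ball of each of the $k$ colors and $M$ sealed balls. The color of each sealed ball is a real sample from $p$, which he buys only when he opens the ball.

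He runs the best response. Whenever it asks for a sample, he draws a uniformly random ball from the urn and opens it if it is sealed. He returns it together with a new open ball of the same color, and supplies that color as the sample.

*The counterfeit samples have the right law.* Let $M_i$ be the number of initially sealed balls of color $i$. Given these counts, the supplied colors are i.i.d. from a random $p'\sim\mathrm{Dirichlet}(1+M_1,\dots,1+M_k)$ [BM73], independently of $p$. This Dirichlet law is also the posterior of $p$ given the counts. Therefore:

- $p'$ is uniform on $\Delta$;
- given $p'$, the counts are multinomial with parameters $M$ and $p'$;
- given $p'$, the supplied colors are independent of the counts and of $p$.

In particular, $p'$, the course of the protocol and the number $\tau$ of requested samples have the same joint law as their counterparts under the best response.

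*The loss in payment.* Write $x^{\underline n}$ and $x^{\overline n}$ for falling and rising factorials. Fix $y\in[k]^m$, with outcome counts $N_1,\dots,N_k$. Given $p'$ and the course of the protocol, the probability that $Y=y$ is

$$\mathbb E\Big[\prod_ip_i^{N_i}\,\Big|\,p'\Big]=\frac{\mathbb E\big[\prod_i(M_i+1)^{\overline{N_i}}\mid p'\big]}{(M+k)^{\overline m}}.$$

By Vandermonde's identity, $(x+1)^{\overline n}=x^{\underline n}+n^2x^{\underline{n-1}}+\cdots$, and all remaining terms are nonnegative at nonnegative integers $x$. The multinomial factorial moments are $\mathbb E[\prod_iM_i^{\underline{a_i}}\mid p']=M^{\underline{a_1+\dots+a_k}}\prod_i(p'_i)^{a_i}$. Keeping the terms of total degree $m$ and $m-1$ shows that the numerator is at least

$$\prod_i(p'_i)^{N_i}\cdot\Big(M^{\underline m}+M^{\underline{m-1}}\sum_i\frac{N_i^2}{p'_i}\Big).$$

By Cauchy–Schwarz, $\sum_iN_i^2/p'_i\ge m^2$. So every $y$ has at least $\lambda_M$ times its probability under $p'$, where

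$$\lambda_M=\frac{M^{\underline{m-1}}\,(M-m+1+m^2)}{(M+k)^{\overline m}}=1-\frac{m(k-1)}M+O(M^{-2}).$$

Since payments are nonnegative, the deviation earns at least $\lambda_M\mathbb E[W]$.

*The saving.* Call a draw *free* if the ball is already open. If the first $t-1$ draws all opened sealed balls, then draw $t$ is free with probability $(k+2t-2)/(M+k+t-1)$. For fixed $t$, that condition holds with probability tending to $1$ as $M\to\infty$. The event $\tau\ge t$ is decided before draw $t$, and its probability does not depend on $M$. By Fatou's lemma,

$$\liminf_{M\to\infty}M\cdot\mathbb E[\text{number of free draws}]\ge\sum_{t\ge1}(k+2t-2)\Pr[\tau\ge t]=\mathbb E[\tau(\tau+k-1)].$$

The deviation is not profitable, so $c\,\mathbb E[\text{number of free draws}]\le(1-\lambda_M)\mathbb E[W]$. Multiply by $M$ and let $M\to\infty$. ∎

**Proof of Lemma 5.2.** Consider any estimator $q$ based on $n\ge k$ samples, with outcome counts $N_i$. The posterior of $p_i$ is $\mathrm{Beta}(a,b)$, where $a=N_i+1$ and $b=n+k-a$. Note that $b\ge N_{i'}+1$ for any $i'\ne i$.

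This density is log-concave, so it is at most the reciprocal of its standard deviation [LV07, Lemma 5.5]. That reciprocal equals

$$\sqrt{(n+k)(n+k+1)(1/a+1/b)}\le3n\,(a^{-1/2}+b^{-1/2}).$$

The prior density of $p_i$ is at most $k$, which gives $\mathbb E[p_i^{-1/2}]\le3\sqrt k$. By (6) and Jensen's inequality, $\mathbb E[(N_i+1)^{-1/2}]\le3\sqrt{k/n}$. The maximum of the posterior density therefore has expectation at most $18\sqrt{nk}$, and

$$\Pr[|p_i-q_i|\le4\varepsilon/k]\le144\,\varepsilon\sqrt{n/k}.$$

If $\mathrm{TV}(p,q)\le\varepsilon$, then at least half of the outcomes satisfy $|p_i-q_i|\le4\varepsilon/k$. By Markov's inequality, this has probability at most $288\,\varepsilon\sqrt{n/k}$.

For $n=\lfloor k/(576\varepsilon)^2\rfloor\ge k$, the bound is at most $1/2$. Truncating the strategy at $n$ samples, as in Lemma 3.3, gives $\Pr[\tau>n]\ge2/3-1/2=1/6$. ∎

**Proof of Proposition 5.4.** For each rule, we show that an expert with $n$ samples can earn within $B\kappa/n$ of a perfect expert.

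- *Quadratic.* The shortfall is $B\|p-q\|^2$. The empirical distribution gives $\kappa=1$.
- *Spherical.* The shortfall is $B(\|p\|\|q\|-p\cdot q)/\|q\|\le\frac12B\sqrt k\,\|p-q\|^2$. So we may take $\kappa=\sqrt k$.
- *Logarithmic.* The shortfall is $B\,\mathrm{KL}(p\,\|\,q)/\ln k$, and $\mathrm{KL}(p\,\|\,q)\le\sum_ip_i^2/q_i-1$. For $q_i=(N_i+1)/(n+k)$, inequality (6) bounds the expectation of the last expression by $(k-1)/(n+1)$. So we may take $\kappa=k/\ln k$.

No strategy earns more than a perfect expert. A best response therefore satisfies $c\,\mathbb E[\tau]\le B\kappa/n+cn$ for every $n\ge1$, and hence $\mathbb E[\tau]\le2\sqrt{B\kappa/c}+1$.

Lemma 5.2 does not depend on the payments, and it gives $\mathbb E[\tau]\ge k/(6\cdot576^2\varepsilon^2)\ge2$. It follows that $B=\Omega(ck^2/(\kappa\varepsilon^4))$. ∎
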